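\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PG}{\operatorname{PG}}

\title{A Short Proof That a Finite E-Group Can Have Class Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The E-groups are the groups whose endomorphisms send each element into its own
centralizer.  Dai, Deng, Shi, Wu, and Yang answered a question of Caranti by
showing that a known group $P$ of order $3^{84}$ and class three is an
E-group.  The key step of their proof is a computer enumeration of $9841$
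projective points.  We replace it by a count of generators.  Each of the nine
generators $x_i$ of $P$ determines a quotient $C_9^8\rtimes C_3$.  If
$H\not\leq P'$ is an endomorphic image of rank $d$ modulo $P'$, then the
derived subgroup of its image in this quotient has rank at most $d-1$, and this
forces $x_i\in HP'$.  Hence $H=P$.  The theorem then follows from the structure
of $P$ and the result on its automorphisms, published in 2008 and 2010, on
which the original proof also rests.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One calls $G$ an \emph{E-group} when
\begin{equation}\label{eq:E}
   [a,\varphi(a)]=1
   \qquad\text{for all } a\in G,\ \varphi\in\End(G),
\end{equation}
and an \emph{A-group} when the same identity is known for automorphisms
$\varphi$.  Inner automorphisms already make such a group $2$-Engel, so its
nilpotency class cannot exceed three.

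Nonabelian E-groups go back to Faudree \cite{Faudree71}, and were studied
further by Malone \cite{Malone77} and Caranti \cite{Caranti85}.  Their examples
have class two.  Caranti's question whether class three occurs among finite
E-groups is Problem~11.46(a) of \cite{Kourovka}.  It was settled in 2026 by
Dai, Deng, Shi, Wu, and Yang \cite[Theorems~1.1 and~5.1]{DDSWY}, and our purpose
is to give a short proof of their result.

\begin{theorem}[Dai--Deng--Shi--Wu--Yang]\label{thm:intro}
Among the groups of order $3^{84}$ there is an E-group whose nilpotency class is
exactly three.
\end{theorem}

As in \cite{DDSWY}, the example is the nine-generator group $P$ of Abdollahi,
Faghihi, and Mohammadi Hassanabadi \cite[Remark~2.1]{AFH08}.  Abdollahi,
Faghihi, Linton, and O'Brien \cite{AFLO10} showed that $P$ is an A-group, which
left open the case of endomorphisms that are not onto.  To treat these, the
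authors of \cite{DDSWY} encode the relations as a linear map
$q:V\to\Lambda^2V$, where $V=P/P'$, and introduce a closure operation on
subspaces of $V$.  They then compute by machine the closure of each of the
$9841$ points of $\PG(8,3)$.

We work directly with the image $H$ of an endomorphism.  The only thing we need
to know about $H$ is that its cubes lie in its own derived subgroup.

\begin{theorem}[Subgroup rigidity]\label{thm:rigidity}
If $H\leq P$ and $H^3\leq H'$, then $H=P$ or $H\leq Z(P)$.
\end{theorem}

The idea is to single out one generator $x_i$ and make the other eight commute.
In the resulting quotient, $d$ elements contribute at most $d-1$ independent
commutators.  Cubing, on the other hand, loses only the direction of $x_i$.  So
a subgroup $H\not\leq P'$ with $H^3\leq H'$ must contain that direction, and
$i$ was arbitrary.

The division into automorphisms and endomorphisms with central image is
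familiar from the class-two examples; see \cite{Malone77, Caranti85} and
\cite[Section~2]{AFH08}.  Its use for $P$, and the short argument for an image
contained in $P'$, come from \cite[Section~5]{DDSWY}.  Our contribution is the
count that excludes every other image.  No result of \cite{DDSWY} is assumed.

Section~\ref{sec:group} states the two published inputs.
Section~\ref{sec:quotients} builds the nine quotients, and
Section~\ref{sec:rigidity} carries out the count.  Theorem~\ref{thm:intro} is
deduced in Section~\ref{sec:main}.  In Section~\ref{sec:meaning}, which is not
needed for that deduction, the same count recovers the rigidity theorem for $q$
in \cite{DDSWY}, now over any field.

\section{The group and its relations}\label{sec:group}

Throughout, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.  For a $3$-group $G$, the
subgroup generated by all cubes is $G^3$, and the subgroup generated by the
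elements of order dividing three is $\Omega_1(G)$.

In the variety of $2$-Engel groups of exponent dividing $27$, the group $P$ is
presented by generators $x_1,\ldots,x_9$ and relations
\begin{equation}\label{eq:relations}
\begin{aligned}
 x_1^3&=[x_2,x_3][x_4,x_5][x_6,x_7][x_8,x_9],\\
 x_2^3&=[x_1,x_3][x_4,x_6][x_5,x_8][x_7,x_9],\\
 x_3^3&=[x_1,x_2][x_4,x_7][x_5,x_9][x_6,x_8],\\
 x_4^3&=[x_1,x_5][x_2,x_6][x_3,x_9][x_7,x_8],\\
 x_5^3&=[x_1,x_4][x_2,x_8][x_3,x_7][x_6,x_9],\\
 x_6^3&=[x_1,x_7][x_2,x_9][x_3,x_5][x_4,x_8],\\
 x_7^3&=[x_1,x_8][x_4,x_9][x_3,x_6][x_2,x_5],\\
 x_8^3&=[x_1,x_9][x_3,x_4][x_2,x_7][x_5,x_6],\\
 x_9^3&=[x_1,x_6][x_3,x_8][x_2,x_4][x_5,x_7].
\end{aligned}
\end{equation}
We refer to the relation for $x_k^3$ as \emph{relation $k$}.  Two features can
be read off the display.
\begin{enumerate}
\item[(R1)] The right side of relation $k$ involves each $x_j$ with $j\neq k$
exactly once, and does not involve $x_k$.
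\item[(R2)] Any two distinct generators are paired in exactly one of the $36$
commutators.
\end{enumerate}

\begin{proposition}[Published inputs]\label{prop:published}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Remark~2.1]{AFH08}} The order of $P$ is $3^{84}$, its
class is three, and $\Omega_1(P')=Z(P)$.
\item[(b)] \textup{\cite[Theorem~1.2]{AFLO10}} We have $[a,\alpha(a)]=1$ for
every $a\in P$ and every automorphism $\alpha$ of $P$.
\end{enumerate}
\end{proposition}

Since $[P',P']\leq\gamma_4(P)=1$, the subgroup $P'$ is abelian.  By
\eqref{eq:relations}, the quotient $V=P/P'$ is a vector space over $\F_3$,
spanned by the elements $e_i=x_iP'$.

\section{The nine quotients}\label{sec:quotients}

\begin{lemma}[Isolating a generator]\label{lem:quotient}
For each $i\in\{1,\ldots,9\}$ there is an epimorphism $\theta:P\to Q$ with the
following properties.
\begin{enumerate}
\item[(i)] The group $Q$ has a normal subgroup $N\cong C_9^8$ of index three,
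and $Q'\leq N^3\leq Z(Q)$.
\item[(ii)] The rule $\kappa(gP')=\theta(g)^3$ defines an $\F_3$-linear map
$\kappa:V\to N^3$ with kernel $\langle e_i\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\neq i$, let $\pi(j)$ be the number of the relation in which $x_j$ is
paired with $x_i$.  Write the commutator occurring there as
$[x_j,x_i]^{\varepsilon_j}$, with $\varepsilon_j=\pm1$.  By (R1) and (R2), $\pi$
is a permutation of the eight indices other than $i$.

Let $N\cong C_9^8$ have basis $y_j$ $(j\neq i)$, and define $\sigma\in\End(N)$
by $\sigma(y_j)=y_{\pi(j)}^{\varepsilon_j}$.  The endomorphism
$y\mapsto y\,\sigma(y)^3$ fixes $N^3$ elementwise, so its third iterate is
$y\mapsto y\,\sigma(y)^9=y$.  We may therefore form
\[
   Q=N\rtimes\langle t\rangle,\qquad t^3=1,\qquad y^t=y\,\sigma(y)^3 .
\]
In this group
\begin{equation}\label{eq:action}
   [y_j,t]^{\varepsilon_j}=y_{\pi(j)}^3\qquad(j\neq i).
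\end{equation}
The subgroup $N^3$ is central and $Q/N^3$ is elementary abelian.  This gives
(i), and shows that $Q$ is a $2$-Engel group of exponent nine.

Substitute $t$ for $x_i$, and $y_j$ for $x_j$ when $j\neq i$, in
\eqref{eq:relations}.  Every commutator not involving $x_i$ becomes trivial.
By (R1), relation $i$ becomes $t^3=1$, and relation $\pi(j)$ becomes
\eqref{eq:action}.  All nine relations thus hold, and the substitution extends
to an epimorphism $\theta:P\to Q$.

As $Q'$ is central of exponent three, $(ab)^3=a^3b^3[b,a]^3=a^3b^3$ for
$a,b\in Q$.  Hence $g\mapsto\theta(g)^3$ is a homomorphism from $P$ to the
elementary abelian group $N^3$, and it factors through $V$.  It sends $e_i$ to
$1$ and the other $e_j$ to the independent elements $y_j^3$.  This proves (ii).
\end{proof}

\section{Subgroups and rigidity}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
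Let $H^3\leq H'$.  If $H\leq P'$, then $H$ is abelian, so $H^3=1$ and
$H\leq\Omega_1(P')=Z(P)$ by Proposition~\ref{prop:published}(a).

Otherwise $U=HP'/P'$ has dimension $d\geq1$.  Fix $i$, and take $\theta$, $Q$,
$N$, $\kappa$ from Lemma~\ref{lem:quotient}.  The kernel of the map
$U\to Q/N\cong C_3$ induced by $\theta$ has codimension at most one.  We can
therefore choose $h_1,\ldots,h_d\in H$ representing a basis of $U$, with
$\theta(h_2),\ldots,\theta(h_d)\in N$.

The group $\theta(H)$ is generated by $\theta(h_1),\ldots,\theta(h_d)$ together
with $\theta(H\cap P')$, which is central in $Q$.  Since $N$ is abelian and $Q$
has class at most two,
\[
   \theta(H)'=\bigl\langle\,[\theta(h_1),\theta(h_s)] : 2\leq s\leq d\,
   \bigr\rangle .
\]
This is a subspace of $N^3$ of dimension at most $d-1$.  It contains
$\kappa(U)$, because $H^3\leq H'$.  Thus $\kappa$ is not injective on $U$, and
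Lemma~\ref{lem:quotient}(ii) gives $e_i\in U$.

This holds for every $i$, so $HP'=P$.  In a finite $3$-group the derived
subgroup lies in the Frattini subgroup, and therefore $H=P$.
\end{proof}

\section{Proof of the E-group theorem}\label{sec:main}

The order and class of $P$ are given by Proposition~\ref{prop:published}(a), so
Theorem~\ref{thm:intro} is a consequence of the following statement.

\begin{theorem}\label{thm:main}
Every endomorphism of $P$ is an automorphism or has central image, and $P$ is an
E-group.
\end{theorem}

\begin{proof}
Let $\varphi\in\End(P)$ and $H=\varphi(P)$.  Applying $\varphi$ to the inclusion
$P^3\leq P'$ gives $H^3\leq H'$.  By Theorem~\ref{thm:rigidity}, either
$H\leq Z(P)$ or $H=P$.  In the first case \eqref{eq:E} is immediate.  In the
second, $\varphi$ is bijective because $P$ is finite, and \eqref{eq:E} is
Proposition~\ref{prop:published}(b).
\end{proof}

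\section{Linear meaning and scope}\label{sec:meaning}

The count has a linear counterpart, which explains the outcome of the
enumeration in \cite{DDSWY}.  Let $F$ be any field, and let $W=F^9$ have basis
$w_1,\ldots,w_9$.  Define a linear map $q:W\to\Lambda^2W$ by letting $q(w_k)$ be
the sum of $w_a\wedge w_b$ over the four commutators $[x_a,x_b]$ in relation
$k$.  The case $F=\F_3$ of the next result is \cite[Theorem~1.2]{DDSWY}.

\begin{proposition}\label{prop:linear}
If $0\neq U\leq W$ and $q(U)\subseteq\Lambda^2U$, then $U=W$.
\end{proposition}

\begin{proof}
Fix $i$.  Let $f$ be the $i$th coordinate function on $W$, and let
$\iota:\Lambda^2W\to W$ be the contraction $\iota(u\wedge v)=f(u)v-f(v)u$.  The
space $\iota(\Lambda^2U)$ is zero if $f(U)=0$, and otherwise lies in the
hyperplane $U\cap\ker f$ of $U$.  In both cases its dimension is less than
$\dim U$, so $\iota q$ is not injective on $U$.  By (R1) and (R2), $\iota q$
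kills $w_i$ and permutes the other eight basis vectors up to sign, so its kernel
is $Fw_i$.  Hence $w_i\in U$ for every $i$.
\end{proof}

\begin{remark}[Other presentations]
The count uses nothing about \eqref{eq:relations} beyond (R1) and (R2).  For any
presentation of this shape on an odd number $n\geq3$ of generators, in the same
variety, it shows that every endomorphism is onto or has image in the derived
subgroup.  The particular pairings chosen for $P$ matter only through
Proposition~\ref{prop:published}.
\end{remark}

\section*{Statement on computation}
The two results quoted in Proposition~\ref{prop:published} were obtained by
their authors with computer assistance.  Both are also inputs to \cite{DDSWY},
and they are not reproved here.  The only further check required by this paper
is the inspection of \eqref{eq:relations} for (R1) and (R2).

\end{document}
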